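\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[left=1.2in,right=1.2in,top=1in,bottom=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Curr}{Curr}
\DeclareMathOperator{\PCurr}{PCurr}
\DeclareMathOperator{\PMix}{PMix}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\length}{length}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Rigidity of mixed structures and degeneration of minimal surfaces}
\author{Claude}
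\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a closed surface of genus $g\geq 2$. Ouyang proved that the induced metrics on equivariant minimal lagrangians in $\mathbb{H}^2\times\mathbb{H}^2$ embed in the space of projectivized geodesic currents, with boundary the mixed structures. We give a short proof that needs no asymptotic estimates for harmonic maps. It rests on a rigidity property: a current which dominates a mixed structure in length, and has the same self-intersection number, is a mixed structure with the same flat part.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Let $S$ be a closed oriented surface of genus $g\geq 2$. A maximal representation of $\pi_1(S)$ into $\mathrm{PSL}(2,\R)\times\mathrm{PSL}(2,\R)$ amounts to a pair of hyperbolic structures on $S$. By work of Schoen \cite{Sch}, it preserves a unique minimal lagrangian graph in $\mathbb{H}^2\times\mathbb{H}^2$, whose induced metric descends to $S$. Let $\Ind(S)$ be the space of these metrics up to isotopy.

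Ouyang determined how the length spectra of these metrics degenerate. The limits are the \emph{mixed structures} of Duchin, Leininger and Rafi \cite{DLR}. Such a structure consists of quadratic differential metrics on some subsurfaces and a measured lamination on the rest of $S$. The purpose of this paper is a simpler proof of Ouyang's theorem.

\begin{thmx}[Ouyang {\cite[Theorems A and 5.5]{Ouy}}]\label{thm:A}
Sending a metric to the class of its Liouville current embeds $\Ind(S)$ in the space $\PCurr(S)$ of projectivized currents. The closure of the image is $\Ind(S)\sqcup\PMix(S)$.
\end{thmx}

For currents $\eta$ and $\mu$, write $\eta\preceq\mu$ if $i(\eta,\gamma)\leq i(\mu,\gamma)$ for every closed curve $\gamma$. We derive Theorem \ref{thm:A} from the following statement, which appears to be new.

\begin{thmx}\label{thm:B}
Let $\eta$ be a mixed structure and let $\mu$ be a geodesic current. If $\eta\preceq\mu$ and $i(\mu,\mu)=i(\eta,\eta)$, then $\mu$ is a mixed structure with the same flat part as $\eta$.
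\end{thmx}

The deduction is short. An induced metric is pointwise larger than the flat metric of its Hopf differential, and the two areas differ by a bounded amount. After rescaling a divergent sequence, the flat metrics tend to a mixed structure $\eta$ by \cite{DLR}, the induced metrics tend to a current $\mu\succeq\eta$, and the difference of areas disappears. These are the hypotheses of Theorem \ref{thm:B}.

The comparison with the Hopf differential is also the starting point of \cite{Ouy}, and the area bound is due to Wolf \cite{Wolf}. The proof in \cite{Ouy} then takes a geometric limit of the differentials, controls the conformal factor using an estimate of Minsky \cite{Min}, and reroutes curves around the zeros. The analogous theorems of Ouyang and Tamburelli \cite{OT1,OT2} also rely on geometric convergence. Theorem \ref{thm:B} replaces these steps by an argument on one fixed flat surface. Like \cite{Ouy}, we quote the closure theorem of \cite{DLR} for flat metrics, but we need only its statement. We do not treat the second half of \cite{Ouy}, which concerns cores of $\R$-trees; see also \cite{MOT}.

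Theorem \ref{thm:B} is modelled on the equality case in a theorem of Croke and Dairbekov \cite{CD}, which compares the lengths and areas of two negatively curved metrics. (Their inequality was recently extended by Cossarini and Sabourau \cite{CS}.) The first step of our proof is theirs. We also borrow the classical injectivity of convolution with $|\sin|$, and Katok's observation \cite{Kat} that a transverse measure for a minimal flow is determined by its cohomology class.

\section{Geometric preliminaries}

\subsection{Harmonic maps between surfaces}
Let $Q_g$ be the bundle of holomorphic quadratic differentials over Teichm\"uller space. Let $(X,\Phi)\in Q_g$, and let $\sigma$ be the hyperbolic metric of $X$, with Laplacian $\Delta$. We use the following facts from \cite{Sam,SY,Wolf}. There is a unique hyperbolic metric $g_\Phi$ for which the identity $X\to(S,g_\Phi)$ is harmonic with Hopf differential $\Phi$. It has the form $g_\Phi=\Phi+e\sigma+\overline{\Phi}$. The energy density $e$ and the Jacobian $\cJ$ are expressed through smooth functions $\cH>0$ and $\cL\geq0$ by
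\begin{equation}\label{eq:HL}
e=\cH+\cL,\qquad \cJ=\cH-\cL>0,\qquad \cH\cL=\frac{|\Phi|^2}{\sigma^2},\qquad \int_S\cJ\,dA_\sigma=2\pi|\chi(S)|.
\end{equation}
They satisfy the Bochner equations
\begin{equation}\label{eq:Bochner}
\Delta\log\cH=2\cJ-2,\qquad \Delta\log\cL=-2\cJ-2\quad\text{where }\Phi\neq0.
\end{equation}
The first equation determines $\cH$ from $X$ and $|\Phi|$. Its linearization $\Delta-2e$ is invertible, so $\cH$ and $e$ depend continuously on $(X,\Phi)$.

\subsection{Geodesic currents}
Fix an auxiliary hyperbolic metric on $S$. A geodesic current is a $\pi_1(S)$-invariant Radon measure on the space of geodesics of $\widetilde S$. We use the following results of Bonahon \cite{Bon86,Bon88} and Otal \cite{Otal}; see also \cite[\S2]{DLR}.

\begin{itemize}
\item[(C1)] Weighted closed curves are dense in the metrizable space $\Curr(S)$ of currents. Their intersection number extends to a continuous symmetric bilinear form $i$. A current is determined by its intersection numbers with closed curves, and a sequence converges exactly when these numbers do.
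\item[(C2)] A current $\mu$ is a measured lamination if and only if $i(\mu,\mu)=0$.
\item[(C3)] Let $\beta$ be the sum of a filling pair of simple closed curves, fixed from now on. The function $i(\cdot,\beta)$ is positive on nonzero currents and proper on $\Curr(S)$. The hyperbolic length of $\beta$ is proper on Teichm\"uller space.
\item[(C4)] A negatively curved metric $h$ has a Liouville current $L_h$ of full support, with $i(L_h,\gamma)=\ell_h(\gamma)$ for closed curves $\gamma$ and $i(L_h,L_h)=\frac{\pi}{2}\Area(h)$. It determines $h$ up to isotopy.
\end{itemize}
By (C1), the relation $\eta\preceq\mu$ implies $i(\eta,\xi)\leq i(\mu,\xi)$ for every current $\xi$.

By a \emph{subsurface} we mean a component $Y$ of the complement of a possibly empty union of disjoint simple closed geodesics. We will need Otal's uniqueness statement for subsurfaces, and we reduce it to the closed case.

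\begin{lem}\label{lem:sub}
A current $\xi$ carried by geodesics lying in $Y$ is determined by its intersection numbers with the closed curves in $Y$.
\end{lem}

\begin{proof}
By (C1) it suffices to recover $i(\xi,c)$ for a closed geodesic $c$ crossing $\partial Y$. This number is the sum, over the arcs $\tau$ of $c\cap Y$, of the measure $\xi(\tau)$ of the set of geodesics crossing a lift $\tilde\tau$. The lift joins two boundary geodesics $A,B$ of a lift of $Y$. They are the axes of elements $a,b\in\pi_1(Y)$. We claim that $i(\xi,a^nb^n)\to2\xi(\tau)$.

The curve $a^nb^n$ has a representative that runs twice along $\tau$ and otherwise in $\partial Y$. Hence $i(\xi,a^nb^n)\leq2\xi(\tau)$.

For the lower bound, we may ignore the geodesics sharing exactly one endpoint with $A$ or $B$. They form a null set, because a small compact set of them has infinitely many disjoint translates inside a compact set. Let $E$ be a compact set of the remaining geodesics that lie over $Y$ and cross $\tilde\tau$. Each separates the ends of $A$ from those of $B$. The axes of $a^nb^n$ and $b^na^n$ converge to geodesics joining an end of $A$ to an end of $B$, so for large $n$ both cross every member of $E$. Thus the axis of $a^nb^n$ crosses the families $b^{-n}E$, $E$ and $a^nE$. It does so in this order, along segments of bounded length whose mutual distances tend to infinity. The first and third families differ by $a^nb^n$, so the second and third are crossed in disjoint parts of one period. Therefore $i(\xi,a^nb^n)\geq2\xi(E)$ for large $n$. Taking the supremum over $E$ proves the claim.
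\end{proof}

\subsection{Flat metrics and mixed structures}
A \emph{flat structure} on a subsurface $Y$ is a complex structure whose ends are punctures, together with a nonzero integrable holomorphic quadratic differential $q$. The metric $|q|$ has area element $dA$ and total area $\|q\|$. Let $\overline Y$ be obtained by filling in the punctures, let $Z$ be the set of zeros and punctures, and put $Y^*=\overline Y\setminus Z$. In a natural coordinate $z=x+iy$ on $Y^*$, where $q=dz^2$, set
\[
v_\theta=\cos\theta\,\partial_x+\sin\theta\,\partial_y,\qquad \phi_\theta=\cos\theta\,dy-\sin\theta\,dx,\qquad\text{so that}\quad \phi_\theta(v_\alpha)=\sin(\alpha-\theta).
\]
Both $v_\theta$ and $\phi_\theta$ change sign with $z$. We call a $1$-form with this behaviour \emph{twisted}. Equivalently, it is an anti-invariant form on the double cover $\widehat Y\to Y^*$ on which $\sqrt q$ is defined. If $\omega$ is twisted, then $\omega(v_\alpha)$ is a function on $Y^*$.

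The measured foliation $\nu_\theta=|\phi_\theta|$ defines a measured lamination in $Y$, which varies continuously with $\theta$. Following \cite{DLR}, put
\[
L_q=\frac12\int_0^\pi\nu_\theta\,d\theta\in\Curr(S).
\]
We recall three standard facts. For the first two see \cite{DLR}, and for the third see \cite[\S1]{MT}.

\begin{itemize}
\item[(F1)] One has $i(\nu_\theta,\nu_\alpha)=\|q\|\,|\sin(\alpha-\theta)|$. Hence $i(L_q,\nu_\theta)=\|q\|$ and $i(L_q,L_q)=\frac\pi2\|q\|$.
\item[(F2)] If $c$ is a closed geodesic of $S$, then $c\cap Y$ is a closed curve or a finite, possibly empty, union of essential arcs. Let $c^*$ be the union, with multiplicity, of their $|q|$-geodesic representatives, where arcs end at punctures. It consists of finitely many straight segments, and $c$ has representatives which agree with $c^*$ in $Y$ except for arbitrarily short detours near $Z$. Moreover
\[
i(c,\nu_\theta)=\int_{c^*}|\phi_\theta|,\qquad i(c,L_q)=\length(c^*).
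\]
In particular $\nu_\theta\preceq L_q$. For a closed curve $\gamma$ in $Y$, the number $i(L_q,\gamma)$ is the infimal length of its representatives in $Y^*$. It is zero if $\gamma$ is peripheral.
\item[(F3)] For all but countably many $\theta$, every leaf in the direction $\theta$ is dense in its component of $\widehat Y$.
\end{itemize}

A \emph{mixed structure} is a current
\[
\eta=L_{q_1}+\dots+L_{q_r}+\lambda,
\]
where the $q_j$ are flat structures on disjoint subsurfaces $Y_j$, and $\lambda$ is a measured lamination supported in $S\setminus\bigcup Y_j$. Its \emph{flat part} is $\sum L_{q_j}$. We allow $r=0$, $\lambda=0$ and $Y_1=S$, and we do not normalize the area. The classes of nonzero mixed structures form $\PMix(S)$.

\begin{thm}[Duchin--Leininger--Rafi \cite{DLR}]\label{thm:DLR}
The closure in $\PCurr(S)$ of the set of classes $[L_q]$, where $q$ is a flat structure on all of $S$, is $\PMix(S)$.
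\end{thm}

\section{Minimal lagrangians}

Consider a minimal lagrangian graph, isotopic to the diagonal, in a product of two hyperbolic surfaces. Let $X$ be its conformal structure. The inclusion is conformal and harmonic, so the two projections are harmonic with opposite Hopf differentials $\pm\Phi$. The induced metric is therefore $g_\Phi+g_{-\Phi}=2e\sigma$. Conversely, for every $(X,\Phi)$ the diagonal in $(S,g_\Phi)\times(S,g_{-\Phi})$ is minimal, and it is lagrangian because the two Jacobians agree.

As in \cite{Ouy} we drop the factor $2$. Then $\Ind(S)$ is the set of isotopy classes of the metrics
\[
h=h(X,\Phi)=e\sigma,\qquad (X,\Phi)\in Q_g,
\]
with the quotient of the compact-open topology. The map $Q_g\to\Ind(S)$ is continuous. The area of $h$ is the total energy $\cE$.

\begin{prop}\label{prop:basic}
The metric $h$ is negatively curved, and
\begin{equation}\label{eq:compare}
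\sigma\leq h,\qquad 2|\Phi|\leq h,\qquad 0\leq\cE-2\|\Phi\|\leq2\pi|\chi(S)|.
\end{equation}
\end{prop}

\begin{proof}
At a minimum of $\cH$, equation \eqref{eq:Bochner} gives $\cJ\geq1$. So $e\geq\cH\geq1$ everywhere. The other inequalities follow from \eqref{eq:HL} and $0\leq e-2\sqrt{\cH\cL}\leq\cJ$.

If $\Phi=0$, then $h=\sigma$. Otherwise, away from the zeros of $\Phi$, convexity of $(s,t)\mapsto\log(\exp s+\exp t)$ gives
\[
\Delta\log e\geq\frac{\cH\,\Delta\log\cH+\cL\,\Delta\log\cL}{e}=\frac{2\cJ^2}{e}-2.
\]
By continuity, the curvature $-(2+\Delta\log e)/(2e)$ of $h$ is at most $-\cJ^2/e^2<0$ everywhere.
\end{proof}

\section{Embedding of the induced metrics}

The maximum principle argument below is a shortened form of \cite[Lemma 4.8]{Ouy}. Continuity of the inverse map is proved in Section \ref{sec:compact}.

\begin{prop}\label{prop:inject}
The map $h\mapsto[L_h]$ from $\Ind(S)$ to $\PCurr(S)$ is continuous and injective. Its image is disjoint from $\PMix(S)$.
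\end{prop}

\begin{proof}
The map is defined by Proposition \ref{prop:basic} and (C4). It is continuous because lengths vary continuously with the metric.

Suppose $[L_h]=[L_{h'}]$. By (C4), after an isotopy we have $h=kh'$ for a constant $k$, and we may assume $k\geq1$. Then $\sigma=\sigma'$ and $e=ke'$. Suppose $k>1$, and let $M$ be the maximum of $\cH/\cH'$. Since $\cJ=2\cH-e$ and $e'<2\cH'$, at a maximum point we have
\[
0\geq\tfrac12\Delta\log(\cH/\cH')=\cJ-\cJ'=2(M-1)\cH'-(k-1)e'>2(M-k)\cH'.
\]
Thus $M<k$. But at a zero of $\Phi$ we have $\cH=e=ke'\geq k\cH'$, a contradiction. Hence $h=h'$.

Finally, the geodesics of $\widetilde S$ that cross one of their own translates form a nonempty open set. It is null for every measured lamination, hence for every mixed structure. It is not null for $L_h$, which has full support.
\end{proof}

\section{Rigidity of mixed structures}

In this section we prove Theorem \ref{thm:B}. The plan is to straighten $\mu$ in each flat piece of $\eta$, and to show that it is uniformly distributed there, first in direction and then in position.

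Let $\eta$ and $\mu$ be as in the theorem, and fix one flat piece $(Y,q)$ of $\eta$. Since $\eta\preceq\mu$, we have
\[
i(\eta,\eta)\leq i(\mu,\eta)\leq i(\mu,\mu),
\]
and by hypothesis these are equalities. So the nonnegative, continuous, additive function $i(\mu,\cdot)-i(\eta,\cdot)$ vanishes on $\eta$. It then vanishes on the summand $L_q$, and hence on every $\nu_\theta$. By (F1),
\begin{equation}\label{eq:const}
i(\mu,\nu_\theta)=i(\eta,\nu_\theta)=\|q\|\qquad\text{for all }\theta.
\end{equation}

Let $P=\overline Y\times\R/\pi\Z$. For a closed geodesic $c$, let $m_c$ be arclength on $c^*$, lifted to $P$ by recording the direction $\alpha$ of each segment. Choose weighted closed geodesics $w_kc_k\to\mu$. The masses $i(w_kc_k,L_q)$ of the measures $w_km_{c_k}$ are bounded. After passing to a subsequence, these measures converge weakly to a measure $m$ on $P$. For a continuous function $f$ on $P$ and a current $\xi$, passing to the limit gives
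\begin{equation}\label{eq:limit}
i(c,\xi)\leq\int f\,dm_c\ \text{ for all }c\quad\Longrightarrow\quad i(\mu,\xi)\leq\int f\,dm,
\end{equation}
and likewise with equalities.

\begin{lem}\label{lem:direction}
One has $dm=\frac12\,dm_\alpha\,d\alpha$, where each $m_\alpha$ is a measure on $\overline Y$ of mass $\|q\|$.
\end{lem}

\begin{proof}
By (F2), \eqref{eq:limit} and \eqref{eq:const}, we have $\int|\sin(\alpha-\theta)|\,dm=\|q\|$ for every $\theta$. That is, the projection of $m$ to $\R/\pi\Z$ has constant convolution with $|\sin|$. The Fourier coefficients of $|\sin|$ are $2/(\pi(1-4j^2))$ for $j\in\Z$, and none is zero. So the projection is $\frac12\|q\|\,d\alpha$. Now disintegrate $m$ over it.
\end{proof}

\begin{lem}\label{lem:position}
For almost every $\alpha$, one has $m_\alpha=dA$ on $Y^*$.
\end{lem}

\begin{proof}
Let $\omega$ be a smooth closed twisted $1$-form with compact support in $Y^*$. Put
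\[
F(\alpha)=\int\omega(v_\alpha)\,dm_\alpha,\qquad G(\alpha)=\int\omega(v_\alpha)\,dA.
\]
Both functions change sign when $\alpha$ increases by $\pi$, and $G'(\alpha)=G(\alpha+\frac\pi2)$. We first show that $F=G$ almost everywhere, by perturbing the foliations in \eqref{eq:const}.

Fix $\theta$ and let $\zeta=\phi_\theta+\epsilon\omega$. For small $|\epsilon|$ we have $\zeta(v_{\theta+\pi/2})>0$. The closed forms $\operatorname{Re}(e^{-i\theta}dz)$ and $\zeta$ are then the coordinate differentials of a new flat structure on $Y$. Its vertical foliation is $\nu_{\theta+\pi/2}$, its horizontal foliation is $|\zeta|$, and its area is $\|q\|+\epsilon G(\theta+\frac\pi2)$. Apply (F1) to this structure, and recall that $\nu_{\theta+\pi/2}\preceq L_q\preceq\mu$. This gives
\[
\|q\|+\epsilon\,G(\theta+\tfrac\pi2)=i(\nu_{\theta+\pi/2},|\zeta|)\leq i(\mu,|\zeta|).
\]
On the other hand, the representatives in (F2) show that $i(c,|\zeta|)\leq\int_{c^*}|\zeta|$ for every $c$. So \eqref{eq:limit} yields
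\[
\|q\|+\epsilon\,G(\theta+\tfrac\pi2)\leq\frac12\int_\theta^{\theta+\pi}\!\!\int_{\overline Y}\big|\sin(\alpha-\theta)+\epsilon\,\omega(v_\alpha)\big|\,dm_\alpha\,d\alpha.
\]
The two sides agree at $\epsilon=0$, and the right side is differentiable there by dominated convergence. As $\epsilon$ may have either sign, their derivatives agree:
\[
G(\theta+\tfrac\pi2)=\frac12\int_\theta^{\theta+\pi}F(\alpha)\,d\alpha.
\]
Differentiating in $\theta$ gives $G=F$ almost everywhere.

Apply this to a countable set of forms $\omega$ that is dense in the uniform norm. For almost every $\alpha$, the signed measure $\kappa=m_\alpha-dA$ on $Y^*$ then satisfies $\int\omega(v_\alpha)\,d\kappa=0$ for all $\omega$ as above. Fix such an $\alpha$ for which (F3) also holds, and lift $\kappa$ to $\widehat Y$. There the identity holds for every compactly supported closed form, since invariant forms contribute zero by symmetry. In other words, the distributional $1$-form $\kappa\,\phi_\alpha$ pairs trivially with all such forms. By de Rham's theorem, $\kappa\,\phi_\alpha=du$ for a distribution $u$ on $\widehat Y$.

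Take local coordinates $(s,t)$ with $\partial_s=v_\alpha$ and $dt=\phi_\alpha$. Then $u$ is a function of $t$ alone, of locally bounded variation, and $\kappa=ds\otimes du(t)$. A jump of $u$ would persist, with constant size, along a whole leaf. The leaf has infinite length, so $m_\alpha$ would have infinite mass. Hence $u$ is continuous. It is constant along leaves, and these are dense, so $du=0$ and $\kappa=0$.
\end{proof}

\begin{lem}\label{lem:length}
For every closed curve $\gamma$ in $Y$, peripheral or not, $i(\mu,\gamma)=i(L_q,\gamma)$.
\end{lem}

\begin{proof}
This is Crofton's formula. Represent $\gamma$ by a smooth immersed curve in $Y^*$. For small $\delta$, its parallel curves $\gamma_t$ at signed distance $t\in(-\delta,\delta)$ sweep out an immersed annulus $N$. Let $\rho\geq0$ be a bump function of integral $1$ supported in $(-\delta,\delta)$. Let $f(p,\alpha)$ be the sum of $\rho(t)|dt(v_\alpha)|$ over the points of $N$ above $p$. This function is continuous on $P$ and vanishes near $Z$. For every $c$, (F2) gives
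\[
\int f\,dm_c=\int\rho(t)\,\#(c^*\cap\gamma_t)\,dt\geq i(c,\gamma).
\]
Since $\frac12\int_0^\pi|dt(v_\alpha)|\,d\alpha=1$, the two preceding lemmas and \eqref{eq:limit} give
\[
i(\mu,\gamma)\leq\int f\,dm=\int_N\rho(t)\,dA=\int\rho(t)\length(\gamma_t)\,dt.
\]
Let $\delta\to0$ and take the infimum over representatives to get $i(\mu,\gamma)\leq i(L_q,\gamma)$. The reverse inequality holds because $L_q\preceq\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Write $\eta=L_{q_1}+\dots+L_{q_r}+\lambda$. By Lemma \ref{lem:length}, $i(\mu,\partial Y_j)=0$ for each $j$. So $\mu$-almost every geodesic either lies in one $Y_j$ or misses them all. Decompose $\mu=\mu_1+\dots+\mu_r+\lambda'$ accordingly. Distinct summands have intersection number zero.

For a closed curve $\gamma$ in $Y_j$ we have $i(\mu_j,\gamma)=i(\mu,\gamma)=i(L_{q_j},\gamma)$. Thus $\mu_j=L_{q_j}$ by Lemma \ref{lem:sub}. It follows that
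\[
i(\lambda',\lambda')=i(\mu,\mu)-\sum_j i(L_{q_j},L_{q_j})=i(\mu,\mu)-i(\eta,\eta)=0.
\]
By (C2), $\lambda'$ is a measured lamination, and it is supported in $S\setminus\bigcup Y_j$.
\end{proof}

\section{Compactification of the induced metrics}\label{sec:compact}

\subsection{Flat metrics as limits}

\begin{prop}\label{prop:ray}
Fix $(X,\Phi)$ with $\Phi\neq0$, and let $h_s=h(X,s\Phi)/s$. Then $L_{h_s}\to L_{2\Phi}$ as $s\to\infty$.
\end{prop}

\begin{proof}
By \eqref{eq:compare}, $h_s\geq2|\Phi|$ and $\Area(h_s)\to2\|\Phi\|$. The two curves of $\beta$ have finite extremal length on $X$, so their $h_s$-lengths stay bounded. By (C3), the currents $L_{h_s}$ stay in a compact set. Any accumulation point $\mu$ satisfies $L_{2\Phi}\preceq\mu$ and $i(\mu,\mu)=i(L_{2\Phi},L_{2\Phi})$. The flat part of $L_{2\Phi}$ occupies all of $S$, so Theorem \ref{thm:B} gives $\mu=L_{2\Phi}$.
\end{proof}

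\subsection{Mixed structures as limits}
Say that a sequence $h_n=h(X_n,\Phi_n)$ \emph{diverges} if $(X_n,\Phi_n)$ leaves every compact subset of $Q_g$. This is the case when $X_n$ leaves every compact subset of Teichm\"uller space, and also when $\cE_n\to\infty$.

\begin{thm}\label{thm:limits}
If $h_n$ diverges, then there are $t_n\to0$ such that a subsequence of $t_nL_{h_n}$ converges to a nonzero mixed structure. Every nonzero mixed structure arises in this way.
\end{thm}

\begin{proof}
Put $t_n=1/i(L_{h_n},\beta)$. We first check that $t_n\to0$. Otherwise, by (C3), a subsequence of $L_{h_n}$ stays in a compact set. Along it, both $\ell_{h_n}(\beta)$ and $\cE_n=\frac2\pi i(L_{h_n},L_{h_n})$ are bounded. By \eqref{eq:compare}, so are $\ell_{\sigma_n}(\beta)$ and $\|\Phi_n\|$. This contradicts divergence.

By \eqref{eq:compare} we have $L_{2\Phi_n}\preceq L_{h_n}$, with the convention $L_0=0$. So by (C3) we may pass to a subsequence for which
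\[
t_nL_{h_n}\to\mu\neq0,\qquad t_nL_{2\Phi_n}\to\eta,\qquad \eta\preceq\mu.
\]
By Theorem \ref{thm:DLR}, $\eta$ is a mixed structure, possibly zero. Moreover,
\[
i(\mu,\mu)-i(\eta,\eta)=\lim_{n\to\infty}\frac\pi2\,t_n^2\,\big(\cE_n-2\|\Phi_n\|\big)=0.
\]
Theorem \ref{thm:B} now shows that $\mu$ is a mixed structure.

Conversely, the closure of the image of $\Ind(S)$ contains every flat class, by Proposition \ref{prop:ray}. So it contains $\PMix(S)$, by Theorem \ref{thm:DLR}. Given a nonzero mixed structure $\eta$, choose $h_n$ with $[L_{h_n}]\to[\eta]$. This sequence diverges, since otherwise $[\eta]$ would be the class of an induced metric, contrary to Proposition \ref{prop:inject}. With $t_n$ as above, $i(\eta,\beta)\,t_n\to0$ and $i(\eta,\beta)\,t_nL_{h_n}\to\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
A sequence in $Q_g$ either diverges or has a convergent subsequence. So Proposition \ref{prop:inject} and Theorem \ref{thm:limits} show that the closure of the image is $\Ind(S)\sqcup\PMix(S)$.

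It remains to see that the inverse of $h\mapsto[L_h]$ is continuous. Suppose $[L_{h_n}]\to[L_h]$. No subsequence of $h_n$ diverges, because $[L_h]\notin\PMix(S)$. Hence every subsequence has a further subsequence that converges in $Q_g$, and therefore in $\Ind(S)$. By injectivity its limit is $h$. Thus $h_n\to h$.
\end{proof}

\section{Applications to maximal surfaces in AdS$^3$}

The induced metrics on the maximal surfaces of globally hyperbolic maximal compact anti-de Sitter structures on $S\times\R$ are the metrics $\cH\sigma$ \cite{KS}. Our argument also recovers the result of \cite[\S7]{Ouy} about them.

\begin{thm}
Theorem \ref{thm:A} holds with the metrics $\cH\sigma$ in place of $e\sigma$.
\end{thm}

\begin{proof}
By \eqref{eq:Bochner}, the curvature of $\cH\sigma$ is $-\cJ/\cH<0$. We have $\cH\geq1$ and $0\leq\cH-\sqrt{\cH\cL}\leq\cJ$, so \eqref{eq:compare} holds for $\cH\sigma$ and its area, with $\Phi$ in place of $2\Phi$. If $\cH=k\cH'$ with $k>1$, then \eqref{eq:Bochner} gives $\cJ=\cJ'$. Hence $\cL=\cL'+(k-1)\cH'>0$ everywhere, which is false at a zero of $\Phi$. The rest of the proof is unchanged.
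\end{proof}

\end{document}
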